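\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cantor}{2^\omega}
\newcommand{\define}[1]{\emph{#1}}
\newcommand{\join}{\oplus}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ZFC}{\mathrm{ZFC}}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Arithmetic degrees and distributive semilattices]{Arithmetic degrees,
distributive semilattices, and countable Borel equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slaman and Steel proved that arithmetic equivalence is a universal countable
Borel equivalence relation, and their method embeds every countable Borel
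quasi-order into the arithmetic degrees. We extend their theorem to joins and
meets. Suppose we are given countably many continuous operations on Cantor
space whose subalgebras form a distributive lattice. We realize the finitely
generated subalgebras, by a continuous map, as a retract of an ideal of
arithmetic degrees.

It follows in $\ZFC$ that every locally countable distributive upper
semilattice with $0$ of size at most continuum embeds into the arithmetic
degrees with its joins and meets preserved. We also show that $\ZFC$ does not
prove this without distributivity, and that the Turing degrees have no Borel
join-preserving embedding into the arithmetic degrees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Slaman--Steel theorem}

A basic way to measure a degree structure is to ask what embeds into it. For
structures of size continuum, this question belongs as much to descriptive
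set theory as to recursion theory, and the Turing degrees and the arithmetic
degrees answer it very differently.

For $x,y\in\cantor$, write $x\leq_A y$ if $x\leq_T y^{(n)}$ for some $n$, and
write $\equiv_A$ for the associated equivalence relation. A quasi-order is
\define{locally countable} if each point has countably many predecessors. A
locally countable Borel quasi-order on a standard Borel space is called a
\define{countable Borel quasi-order}, and a symmetric one is a
\define{countable Borel equivalence relation}. A member of either class is
\define{universal} if every other member is Borel reducible to it. We refer to
\cite{K} for descriptive set theory and to \cite{O} for recursion theory.

Our starting point is the main theorem of Marks, Slaman, and Steel \cite{MSS}.

\begin{thm}[Slaman and Steel \cite{MSS}]\label{thm:SS}
Every countable Borel equivalence relation is Borel reducible to $\equiv_A$.
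\end{thm}

This theorem has been extended in two ways. Marks \cite{M} replaced finitely
many jumps by fewer than $\alpha$ jumps, for additively indecomposable
$\alpha$, and showed that the resulting relation is uniformly universal
exactly when $\alpha$ has the form $\beta\cdot\omega$. Closer to our subject,
$\leq_A$ is a universal countable Borel quasi-order, as is recorded by Higuchi
and Lutz \cite{HL}. See Williams \cite{W} for the theory of such quasi-orders.

The Turing degrees have neither universality property. Lutz and Siskind
\cite{LS} proved that $\leq_T$ is not universal, and Steifer \cite{St} has
recently proved that $\equiv_T$ is not universal. Sacks \cite{Sa} conjectured
that every locally countable partial order of size continuum embeds into the
Turing degrees. The Borel form of his conjecture fails already in height three
\cite{HL}, and its form for upper semilattices is not provable in $\ZFC$, by
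Groszek and Slaman \cite{GS}.

The positive results above concern relations between two points. In the
Slaman--Steel construction, a point of the range lies below a finite join of
others only if it lies below one of them. We shall show how to prescribe
joins as well.

\subsection{Joins and meets}

A \define{compact algebra} is a compact zero-dimensional metrizable space $X$
with countably many continuous operations, each of finite positive arity. We
write $\gen F$ for the subalgebra generated by $F$, and count $\emptyset$ as a
subalgebra. Say that $X$ is \define{distributive} if its lattice of
subalgebras is distributive. Say that $X$ is \define{profinite} if its
continuous homomorphisms to finite algebras separate points. Given
$f:X\to\cantor$ and a finite $F\subseteq X$, let $f[F]$ be the join of the
reals $f(x)$ for $x\in F$, with $f[\emptyset]=0$.

\begin{thm}\label{thm:main}
Let $X$ be a compact algebra which is distributive or profinite. There is a
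continuous injection $f:X\to\cantor$ with the following properties.
\begin{enumerate}
\item For all $y\in X$ and finite $G\subseteq X$, we have $f(y)\leq_A f[G]$ if
and only if $y\in\gen G$.
\item If a real $w$ is arithmetic in some $f[F]$, then there is a finite
$S\subseteq X$ such that for all finite $G\subseteq X$, we have $w\leq_A f[G]$
if and only if $S\subseteq\gen G$.
\end{enumerate}
\end{thm}

By (1), the map $\gen G\mapsto f[G]$ embeds the upper semilattice of finitely
generated subalgebras into the arithmetic degrees. By (2), the map
$w\mapsto\gen S$ is a join-preserving left inverse, defined on the whole ideal
generated by the range. In particular, every common lower bound of $f[F]$ and
$f[G]$ lies below $f[S]$ for some finite $S\subseteq\gen F\cap\gen G$.

An algebra whose operations are all unary is distributive. Part (1) in that
case gives Theorem~\ref{thm:SS} and the universality of $\leq_A$. With a binary
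operation we obtain a continuous embedding of the upper semilattice of
many-one degrees, and from it a theorem with no definability hypothesis.
Recall that an upper semilattice is \define{distributive} if $c\leq a\vee b$
implies that $c=a'\vee b'$ for some $a'\leq a$ and $b'\leq b$.

\begin{thm}[$\ZFC$]\label{thm:zfc}
Every locally countable distributive upper semilattice with a least element
and of size at most $2^{\aleph_0}$ embeds into the arithmetic degrees,
preserving joins and all meets of pairs that exist.
\end{thm}

One might hope to embed all locally countable upper semilattices of size
continuum, or at least to embed all the Borel ones by Borel maps. In
Section~\ref{sec:cor} we show that the first statement is not provable in
$\ZFC$ and that the second is false. We do not know whether
Theorem~\ref{thm:main} holds for every compact algebra.

From Slaman and Steel we take the central idea that each application of an
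operation should cost one Turing jump. Our code for a binary operation is a
variant of almost disjoint coding, in the style of Kunen \cite{Ku} and Miller
\cite{Mi}. The main new point is that this code can be made generic for all
finite tuples at once.

\section{The universality of the arithmetic degrees}

We prove Theorem~\ref{thm:main} under a single hypothesis which covers both of
its cases. After isolating it, we reduce to one binary operation and build $f$
by finite extensions.

\subsection{Basic definitions}

Fix a compact algebra $X$ and a compatible ultrametric on it. A
\define{system} is a finite set $V$ of variables with finitely many equations
$v=\phi(a_1,\dots,a_k)$, where $v,a_i\in V$ and $\phi$ is an operation of $X$
or the identity. If $K$ is a set of $V$-tuples, then $K_v$ is its projection
to coordinate $v$.

\begin{defn}
A compact set $K$ of solutions of a system is \define{profinite} if for every
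$\epsilon>0$ there are continuous maps $\pi_v$ from the $K_v$ to finite sets,
with fibers of diameter less than $\epsilon$, which have the following
property. For each equation $v=\phi(a_1,\dots,a_k)$, as $\bar x$ ranges over
$K$, the value $\pi_v(x_v)$ depends only on
$\pi_{a_1}(x_{a_1}),\dots,\pi_{a_k}(x_{a_k})$.

The algebra $X$ is \define{locally profinite} if the solution set of every
system is a countable union of profinite sets.
\end{defn}

Note that a compact subset of a profinite set is profinite.

\begin{lemma}\label{lemma:examples}
If $X$ is distributive or profinite, then it is locally profinite.
\end{lemma}

\begin{proof}
If $X$ is profinite, then by compactness it has continuous homomorphisms to
finite algebras with arbitrarily small fibers. These serve as the $\pi_v$ on
the entire solution set.

Suppose $X$ is distributive, and let $\bar x$ solve a given system. The
subalgebras $\gen{x_v}$ and $\emptyset$ generate a finite distributive
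lattice. Let $J_v$ be the set of its join-irreducible elements which are
contained in $\gen{x_v}$. Then $\gen{x_v}$ is the join of $J_v$. In a
distributive lattice join-irreducible elements are join-prime, so
\begin{equation}\label{eq:prime}
J_v\subseteq J_{a_1}\cup\dots\cup J_{a_k}
\end{equation}
for each equation $v=\phi(a_1,\dots,a_k)$ of the system.

Choose a finite tuple $z_j$ of elements of each join-irreducible $j$. Take
these tuples long enough that for every $v$ there is a term $t_v$ with
$x_v=t_v((z_j)_{j\in J_v})$. For $j\in J_v$ there is also a tuple of terms
$s_{vj}$ with $z_j=s_{vj}(x_v)$. Let $K$ consist of the solutions $\bar y$ of
the system such that, for all $v,a\in V$,
\[
y_v=t_v\bigl((s_{vj}(y_v))_{j\in J_v}\bigr)
\quad\text{and}\quad
s_{vj}(y_v)=s_{aj}(y_a)\ \text{ for } j\in J_v\cap J_a .
\]
Then $K$ is compact and contains $\bar x$. It is defined by finitely many
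equations between terms, so only countably many sets $K$ arise as $\bar x$
varies.

Given $\delta>0$, let $\pi_v(y)$ record the ball of radius $\delta$ containing
each entry of $s_{vj}(y)$, for each $j\in J_v$. By \eqref{eq:prime}, these maps
have the required dependence on $K$. Since $t_v$ is uniformly continuous, the
fibers of $\pi_v$ on $K_v$ are as small as we like when $\delta$ is small.
\end{proof}

For the rest of this section, $X$ is locally profinite. List its operations
and the identity as $\phi_2,\phi_3,\dots$, allowing repetitions. Let $Y$ be the
disjoint union of the spaces $X^n$ for $n\geq1$, and identify $X$ with $X^1$.
Define a continuous binary operation on $Y$ by
\[
s*t=\begin{cases}
s^\frown t & \text{if $|t|=1$,}\\
\phi_{|t|}(s) & \text{if $|t|>1$ and $\phi_{|t|}$ has arity $|s|$,}\\
s & \text{otherwise.}
\end{cases}
\]
For $F\subseteq X$, let $Y_F$ be the set of nonempty finite sequences from
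$\gen F$. By induction on terms, $Y_F$ is the closure of $F$ under $*$.

A \define{table} is a finite set $V$ with a partial binary operation
$a\cdot b$. A \define{realization} of it is a tuple $(y_v)_{v\in V}$ of
distinct points of $Y$ such that $y_a*y_b=y_v$ exactly when $a\cdot b=v$. Every
finite subset of $Y$ realizes its own table, and there are countably many
tables up to isomorphism.

A \define{box} for a table is a product $W=\prod_v W_v$ of pairwise disjoint
compact open subsets of $Y$, each consisting of sequences of one length, such
that $W_a*W_b$ is disjoint from $W_v$ unless $a\cdot b=v$. There are countably
many boxes, and by continuity every realization lies in one.

\begin{defn}
A compact set $K$ of realizations of a table is \define{tame} if it lies in a
box, and the sets $K_v$ have finite partitions into compact \define{cells} of
arbitrarily small diameter with the following property. If $a\cdot b=v$, and
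$C$ and $C'$ are cells of $K_a$ and $K_b$, then $C*C'$ meets at most one cell
of $K_v$.
\end{defn}

\begin{lemma}\label{lemma:tame}
The realizations of each table are covered by countably many tame sets.
\end{lemma}

\begin{proof}
Fix a box $W$ containing a realization. Lengths are fixed on $W$, so an
equation $y_a*y_b=y_v$ says that each entry of $y_v$ is a specified entry of
$y_a$ or $y_b$, or is the value of a specified operation at $y_a$. Hence the
realizations in $W$ are the solutions in $W$ of a system whose variables are
these entries. They form a countable union of profinite sets.

Let $K$ be one of these sets. Partition each $K_v$ according to the
$\pi$-values of the entries of its members. Suppose that $a\cdot b=v$,
$y\in K_a$, $y'\in K_b$, and $y*y'\in K_v$. If $|y'|=1$, then any member of $K$
with $v$th coordinate $y^\frown y'$ has $a$th coordinate $y$ and $b$th
coordinate $y'$. So the cells of $y$ and $y'$ determine the cell of $y*y'$. If
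$|y'|>1$, then any member of $K$ with $a$th coordinate $y$ has $v$th coordinate
$y*y'$, and the equations expressing this involve no entry of $y_b$ as an
argument. So the cell of $y$ determines the cell of $y*y'$.
\end{proof}

\subsection{The proof}

We shall construct a continuous $f:Y\to\cantor$ and restrict it to $X$. For a
unary operation $\phi$, Slaman and Steel hide $f(\phi(x))$ in the jump of
$f(x)$. We cannot hide $f(x*y)$ there, since $y$ has continuum many possible
values. Instead we hide it in the way that $f(x)$ and $f(y)$ overlap.

Let $c(j,m)=2^{j+1}(2m+1)$. Thus $c$ is injective, and $c(j,m)$ is an even
number greater than $j$. Say that a pair $(\sigma,\tau)$ of binary strings or
reals \define{signals} $j$ if for some $m$,
\[ \sigma(c(j,m))=\tau(c(j,m)+1)=1. \]
A triple $(\sigma,\tau,\rho)$ of strings of the same even length is
\define{consistent} if $\rho(j)=0$ whenever $(\sigma,\tau)$ signals $j$.
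Consistency is preserved by padding with zeros, by changing ones to zeros, and
by restricting to a smaller even length. To check that an extension of a
consistent triple is consistent, we need only examine the signals at new
positions.

A \define{global condition} is a continuous $p:Y\to2^N$, with $N$ even, such
that $(p(x),p(y),p(x*y))$ is consistent for all $x,y\in Y$.

A \define{local condition} for a table $V$ is a family $q$ of strings $q_v$ and
$q_{ab}$, for $v,a,b\in V$, such that each $(q_a,q_b,q_{ab})$ is consistent,
and $q_{ab}=q_{a\cdot b}$ whenever $a\cdot b$ is defined. When we change $q_v$,
it is understood that these copies of it change too. An extension of $q$ is
\define{quiet} if it adds only zeros to those $q_{ab}$ for which $a\cdot b$ is
undefined. We count $q$ as a quiet extension of itself.

Suppose $r$ is a local condition extending $q$, and $U\subseteq V$. Erase every
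one that $r$ adds to $q$, except for those in the strings $r_v$ with $v\in U$
and their copies. The result is a quiet extension of $q$, which we call the
\define{reduct of $r$ to $U$ over $q$}.

Say that $q$ \define{settles} a set $O$ of local conditions if either $q\in O$
or no quiet extension of $q$ is in $O$. A global condition $p$ and a
realization $\bar y$ induce a local condition $p(\bar y)$, whose strings are
$p(y_v)$ and $p(y_a*y_b)$.

It is easy to settle $O$ in a neighborhood of one realization. However, this
makes $p$ depend on a finer partition of $Y$, so the next neighborhood may have
to be smaller, and the process need not end. Tameness lets us keep one
partition throughout.

\begin{lemma}\label{lemma:density}
Let $K$ be a tame set of realizations of a table, let $O$ be a set of local
conditions for that table, and let $p$ be a global condition. There is a global
condition $p'$ extending $p$ such that for every $\bar y\in K$, some initial
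segment of $p'(\bar y)$ settles $O$.
\end{lemma}

\begin{proof}
Let $W$ be a box containing $K$. By uniform continuity, we can choose the cells
so small that $p$ is constant on every cell $C$ and on every product $C*C'$ of
two cells. Enlarge each cell $C\subseteq K_v$ to a compact open set
$\hat C\subseteq W_v$. By compactness, if the enlargements are small enough,
then:
\begin{enumerate}
\item[(a)] they are pairwise disjoint;
\item[(b)] $p$ is constant on every $\hat C$ and on every $\hat C*\hat C'$;
\item[(c)] $\hat C*\hat C'$ meets $\hat C''$ only if $C*C'$ meets $C''$.
\end{enumerate}

List the finitely many tuples of cells $(C_v)_{v\in V}$ whose product meets
$K$. We treat them in turn, building global conditions $p=p_0,p_1,\dots$. Each
$p_s$ will be constant on every enlarged cell, and will be $p$ padded with
zeros outside the enlarged cells.

Let $(C_v)$ be the tuple treated at step $s$. The local condition
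$q=p_s(\bar y)$ is the same for all $\bar y\in K\cap\prod_v C_v$. This is clear
for the strings $q_v$. If $a\cdot b$ is undefined, then $y_a*y_b$ lies outside
all the $W_v$, so $q_{ab}$ is $p(y_a*y_b)$ padded with zeros, and (b) applies.

If no quiet extension of $q$ is in $O$, let $p_{s+1}=p_s$. Otherwise choose such
an extension $r$. Let $p_{s+1}$ take the value $r_v$ on $\hat C_v$ for each
$v$, and let it be $p_s$ padded with zeros elsewhere. Since $r$ is quiet,
$p_{s+1}(\bar y)=r$ for all $\bar y\in K\cap\prod_v C_v$.

It remains to check that $p_{s+1}$ is a global condition. Fix one such
$\bar y$. Suppose $(p_{s+1}(x),p_{s+1}(x'))$ signals $j$ at a new position.
Then $x\in\hat C_a$ and $x'\in\hat C_b$ for some $a$ and $b$, and hence
$r_{ab}(j)=0$. We show that $p_{s+1}(x*x')(j)=0$.

Suppose first that $x*x'\in\hat C$ for some cell $C$ of some $K_v$. As $W$ is a
box, $a\cdot b=v$. The set $C_a*C_b$ meets $C$ by (c), and it meets $C_v$ at
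$y_v$. Tameness gives $C=C_v$, so $p_{s+1}(x*x')=r_{ab}$. Now suppose that
$x*x'$ lies in no enlarged cell. Then $p_{s+1}(x*x')$ is $p(x*x')$ padded with
zeros. By (b), $p(x*x')=p(y_a*y_b)$, which is an initial segment of $r_{ab}$.
In both cases bit $j$ is zero.
\end{proof}

Apply Lemma~\ref{lemma:density} successively to every table, every tame set in
a countable cover given by Lemma~\ref{lemma:tame}, and every arithmetic $O$.
Pad with zeros between applications, so that the lengths tend to infinity. The
union of the resulting conditions is a continuous map $f:Y\to\cantor$.

Let $V\subseteq Y$ be finite, and regard it as a table. For even $N$, its
\define{true condition} $q^N$ consists of the strings $f(v)\restriction N$ and
$f(a*b)\restriction N$. All that we shall use about $f$ is the following.
\begin{equation}\label{eq:generic}
\text{For every finite $V\subseteq Y$ and arithmetic $O$, some $q^N$ settles
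$O$.}
\end{equation}

For finite $F\subseteq Y$, let $F^+=F\cup(F*F)$.

\begin{lemma}\label{lemma:jump}
The map $f$ has the following properties.
\begin{enumerate}
\item It is injective, and none of its values is arithmetic.
\item $f(x*y)(j)=0$ if and only if $(f(x),f(y))$ signals $j$.
\item $(0^{(n)}\join f[F])'\equiv_T 0^{(n+1)}\join f[F^+]$ for all $n$ and all
finite $F\subseteq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can quietly extend any local condition by appending either $10$ or $00$ to
one string $q_x$ and $00$ to the others, since this creates no signal. So every
local condition has a quiet extension in which $q_x$ disagrees with a given
other string $q_y$, or with a given arithmetic real. Part (1) follows from
\eqref{eq:generic}.

In part (2), the implication from right to left is consistency. Suppose
$f(x*y)(j)=0$, and let $q^N$ be any true condition for $\{x,y\}$. Choose $m$
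with $c(j,m)\geq N$. Extend $q^N$ by zeros, except for a one at position
$c(j,m)$ of $q_x$ and a one at position $c(j,m)+1$ of $q_y$. The only new
signal is a signal of $j$ by $(q_x,q_y)$, and $q_{xy}(j)=0$. So this is a quiet
extension in which $(q_x,q_y)$ signals $j$, and \eqref{eq:generic} applies.

In part (3), the reduction $\geq_T$ follows from part (2). For the other
reduction, let $O_e$ be the set of local conditions $q$ for $F$ such that the
$e$th machine halts using $0^{(n)}$ and the strings $q_v$ as its oracle.
Suppose the machine halts on $0^{(n)}\join f[F]$. Then every $q^N$ has a quiet
extension in $O_e$, namely the reduct of a long enough $q^M$ to $F$ over
$q^N$. So if $q^N$ settles $O_e$, the machine halts if and only if
$q^N\in O_e$. Now $f[F^+]$ computes the sequence of true conditions, and
$0^{(n+1)}$ decides, uniformly in $e$, whether a condition settles $O_e$ and
whether it belongs to $O_e$. By \eqref{eq:generic}, the search for a true
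condition that settles $O_e$ succeeds.
\end{proof}

The next lemma adapts the classical argument that mutually generic reals form
a minimal pair. Here the strings of a condition are not independent, so we must
take care when combining two conditions.

\begin{lemma}\label{lemma:support}
Let $B\subseteq Y$ be closed under $*$, and let $F\subseteq Y$ and
$G\subseteq B$ be finite. If $w\leq_T0^{(n)}\join f[F]$ and
$w\leq_T0^{(n)}\join f[G]$, then $w\leq_T0^{(n)}\join f[F\cap B]$.
\end{lemma}

\begin{proof}
By enlarging $G$, we may assume that $F\cap B=F\cap G$. We work with the table
$V=F\cup G$. Since $G=V\cap B$,
\begin{equation}\label{eq:closed}
\text{if $a,b\in G$, then $a\cdot b$ is undefined or belongs to $G$.}
\end{equation}
Let $\Phi$ and $\Psi$ be $0^{(n)}$-recursive functionals with
$\Phi(f[F])=\Psi(f[G])=w$. Write $\Phi(q)$ for the partial function that $\Phi$
computes from $(q_v)_{v\in F}$, and $\Psi(q)$ for the one that $\Psi$ computes
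from $(q_v)_{v\in G}$.

Put $q$ in $O$ if $\Phi(q)$ and $\Psi(q)$ converge to different values at some
argument. Also put $q$ in $O$ if there is a $k$ such that $\Psi(r)(k)$ diverges
for every quiet extension $r$ of $q$. No true condition satisfies the first
clause, and taking reducts to $G$ shows that none satisfies the second. By
\eqref{eq:generic}, we can fix $N$ so that no quiet extension of $q^N$ is in
$O$.

Call a quiet extension $q$ of $q^N$ \define{good} if $q_v$ is an initial segment
of $f(v)$ for $v\in F\cap G$, and $q_v$ is $q^N_v$ padded with zeros for
$v\in G\setminus F$. The set of good conditions is recursive in $f[F\cap G]$.
It contains the reduct $t^M$ of $q^M$ to $F$ over $q^N$, for every even
$M\geq N$, and $\Phi(t^M)(k)=w(k)$ when $M$ is large. So it suffices to show
that if $q$ is good and $\Phi(q)(k)$ converges, then its value is $w(k)$.

First, $q$ has a good extension of any greater even length. To obtain it,
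continue $q_v$ along $f(v)$ for $v\in F\cap G$, and pad the other strings with
zeros. A new signal comes from some $a,b\in F\cap G$, so it is also a signal of
$(f(a),f(b))$. By \eqref{eq:closed}, the extended $q_{ab}$ is either an initial
segment of $f(a*b)$ or is $q^N_{ab}$ padded with zeros. Each of its ones is
therefore a one of $f(a*b)$, and consistency follows.

We may thus assume that $q$ has length $M$, where $\Phi(t^M)(k)=w(k)$. Note that
$q_v=t^M_v$ for all $v\in G$. Since $t^M\notin O$, it has a quiet extension $t$
such that $\Psi(t)(k)$ converges. Replace $t$ by its reduct to $G$ over $t^M$.
Since $t\notin O$, we have $\Psi(t)(k)=w(k)$.

Form $r$ by following each string of $q$ with the part of the corresponding
string of $t$ from position $M$ on. A signal of $r$ at a position $\geq M$ comes
from some $a,b\in G$. For such a pair, \eqref{eq:closed} and quietness give
$(r_a,r_b,r_{ab})=(t_a,t_b,t_{ab})$, which is consistent. Hence $r$ is a quiet
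extension of $q^N$, and so $r\notin O$. Therefore
\[ \Phi(q)(k)=\Phi(r)(k)=\Psi(r)(k)=\Psi(t)(k)=w(k). \qedhere \]
\end{proof}

By Lemma~\ref{lemma:examples}, the following theorem includes
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:general}
The conclusion of Theorem~\ref{thm:main} holds for every locally profinite
compact algebra $X$.
\end{thm}

\begin{proof}
We use the restriction of $f$ to $X$. Let $G\subseteq X$ be finite. The sets
$G,G^+,G^{++},\dots$ have union $Y_G$. So by iterating part (3) of
Lemma~\ref{lemma:jump},
\begin{equation}\label{eq:arith}
w\leq_A f[G]\iff w\leq_T0^{(n)}\join f[E]
\text{ for some $n$ and some finite $E\subseteq Y_G$.}
\end{equation}

Suppose $w$ is arithmetic in some $f[F]$. Choose a finite $E\subseteq Y$ of
least size such that $w\leq_T0^{(n)}\join f[E]$ for some $n$. Let $S$ be the set
of entries of the members of $E$. If $S\subseteq\gen G$, then $E\subseteq Y_G$,
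and $w\leq_A f[G]$ by \eqref{eq:arith}. Conversely, suppose $w\leq_A f[G]$. By
\eqref{eq:arith} and Lemma~\ref{lemma:support} with $B=Y_G$, there is an $m$ such
that $w\leq_T0^{(m)}\join f[E\cap Y_G]$. Since $E$ has least size,
$E\subseteq Y_G$, and so $S\subseteq\gen G$. This proves (2).

If $w=f(y)$ with $y\in X$, then $w$ is not arithmetic, so we may take
$E=S=\{y\}$. This proves (1).
\end{proof}

\section{Corollaries and open problems}\label{sec:cor}

We begin by checking that Theorem~\ref{thm:main} contains Theorem~\ref{thm:SS}
and the universality of $\leq_A$.

\begin{cor}
Let $\preceq$ be a countable Borel quasi-order on $Z$. There is a Borel
injection $g:Z\to\cantor$ such that $x\preceq y$ if and only if
$g(x)\leq_A g(y)$. Moreover, a real which is arithmetic in both $g(x)$ and
$g(y)$ is arithmetic in $g[S]$ for some finite set $S$ of common predecessors of
$x$ and $y$.
\end{cor}

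\begin{proof}
We may assume that $Z\subseteq\cantor$. By the Lusin--Novikov theorem
\cite[18.10]{K}, there are Borel maps $\psi_n:Z\to Z$ such that the points
$\psi_n(x)$ are exactly the predecessors of $x$. Let $\psi_\emptyset$ be the
identity, and let $\psi_{n^\frown s}=\psi_s\circ\psi_n$ for
$s\in\omega^{<\omega}$.

Give $X=(\cantor)^{\omega^{<\omega}}$ the unary operations
$\phi_n(\xi)(s)=\xi(n^\frown s)$. Unions of subalgebras are subalgebras, so $X$
is distributive. The Borel injection $e(x)=(\psi_s(x))_s$ satisfies
$\phi_n\circ e=e\circ\psi_n$, and hence $\gen{e(y)}=\{e(x):x\preceq y\}$. Let
$g=f\circ e$, with $f$ from Theorem~\ref{thm:main}.
\end{proof}

For the next corollary, write $x\leq_m y$ if $x=y\circ h$ for some recursive
$h:\omega\to\omega$. As usual, $\emptyset$ and $\omega$ are omitted when forming
the many-one degrees.

\begin{cor}\label{cor:m}
There is a continuous $f:\cantor\to\cantor$ such that for all $x$ and $y$:
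\begin{enumerate}
\item $x\leq_m y$ if and only if $f(x)\leq_A f(y)$;
\item $f(x\join y)\equiv_A f(x)\join f(y)$;
\item if $x,y\notin\{\emptyset,\omega\}$ and $w$ is arithmetic in both $f(x)$ and
$f(y)$, then $w\leq_A f(z)$ for some $z\notin\{\emptyset,\omega\}$ with
$z\leq_m x$ and $z\leq_m y$.
\end{enumerate}
\end{cor}

\begin{proof}
Give $\cantor$ the operations $(x,y)\mapsto(x\join y)\circ h$ for all recursive
$h$. A nonempty finite set generates exactly the reals which are many-one
reducible to its join.

The usual argument shows that this algebra is distributive. Let $A$, $B$, $C$ be
subalgebras, and suppose $z\in A\cap(B\vee C)$ lies in neither $B$ nor $C$. Then
$z=(x\join y)\circ h$, where $x\in B$, $y\in C$, and $h$ takes both even and odd
values. Let $h_0$ and $h_1$ recursively enumerate the arguments at which $h$ is
even and odd, respectively. Then $z\circ h_0\in A\cap B$ and
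$z\circ h_1\in A\cap C$, and $z\leq_m(z\circ h_0)\join(z\circ h_1)$.

Now apply Theorem~\ref{thm:main}. For (3), let $z$ be the join of the set of even
numbers with the members of the finite set $S$ associated to $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
Ershov \cite{E} and Palyutin \cite{P} proved that every locally countable
distributive upper semilattice with a least element and of size at most
$2^{\aleph_0}$ is isomorphic to an ideal of the many-one degrees; see
\cite[Section VI.4]{O}. Compose this isomorphism with the embedding of
Corollary~\ref{cor:m}. A meet in an ideal is also a meet in the many-one degrees,
so it is preserved by part (3).
\end{proof}

The profinite case of Theorem~\ref{thm:main} supplies nondistributive examples,
such as the lattice of finite dimensional subspaces of a vector space of
dimension $2^{\aleph_0}$ over the field with two elements. Nevertheless,
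distributivity cannot be deleted from Theorem~\ref{thm:zfc}. The following
analogue of the result of Groszek and Slaman \cite{GS} is a quick consequence of
a theorem of Kunen.

\begin{prop}
If $\ZFC$ is consistent, then it is consistent that some lattice of size
$2^{\aleph_0}$, in which each point has finitely many predecessors, has no
join-preserving embedding into the arithmetic degrees.
\end{prop}

\begin{proof}
Add $\aleph_2$ Cohen reals to a model of $\mathrm{GCH}$. Kunen \cite{Ku} proved
that in the extension, $\{(\alpha,\beta):\alpha<\beta<\omega_2\}$ is not in the
$\sigma$-algebra generated by the sets $A\times B$ with
$A,B\subseteq\omega_2$.

Consider the finite subsets of $(\omega_2\times2)\cup\{c\}$ that contain $c$
whenever they contain some $(\alpha,0)$ and $(\beta,1)$ with $\alpha<\beta$. They
form a lattice under inclusion. An embedding of it would give reals $u_\alpha$,
$v_\beta$, and $w$ such that $\alpha<\beta$ if and only if
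$w\leq_A u_\alpha\join v_\beta$. Since $\{(u,v):w\leq_A u\join v\}$ is Borel, this
contradicts Kunen's theorem.
\end{proof}

We turn to the role of compactness. By an \define{ideal} we now mean a nonempty
set of reals which is closed under $\join$ and closed downward under $\leq_A$.
Every proper analytic ideal comes from a compact algebra. The first half of the
proof is the oscillation argument of Veli\v{c}kovi\'c and Woodin \cite{VW}.

\begin{prop}\label{prop:ideal}
Let $I\neq\cantor$ be an analytic ideal. There is a compact algebra on $\cantor$
in which $\gen F=\{y:y\leq_A\bigoplus F\}$ for every nonempty finite
$F\subseteq I$.
\end{prop}

\begin{proof}
We claim that some $h\in\omega^\omega$ eventually dominates every strictly
increasing function whose range is in $I$. These functions form an analytic set.
If the claim fails, then by Kechris \cite{K77} this set contains all the branches
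of a superperfect tree. This is a nonempty tree in which every node extends to a
\define{splitting} node, meaning one with infinitely many immediate successors.

Given $w\in\cantor$, build three branches $g_0,g_1,g_2$, starting from a common
splitting node. At stage $n$, properly extend $g_{w(n)}$, then $g_{1-w(n)}$, and
then $g_2$ to splitting nodes. Each time, use only values greater than all the
values used so far. Then $w$ can be computed from the order in which the three
ranges interleave, so $w\in I$. This contradicts $I\neq\cantor$ and proves the
claim. It follows that $h$ eventually dominates every function arithmetic in a
member of $I$.

Let $T_e(x)$ be the set of $n$ such that the $e$th machine with oracle $x$ halts
on input $n$ within $h(n)$ steps. Each $T_e$ is continuous. For $x\in I$, the set
$T_e(x)$ differs only finitely from the $e$th $x$-recursively enumerable set.
Take as operations the maps $T_e$, the join, and the maps which change one
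specified bit. Starting from $F\subseteq I$, these produce only reals arithmetic
in $\bigoplus F$. They produce all of them, since $\gen F$ contains every set
that is recursively enumerable in one of its members.
\end{proof}

We use this to show that Theorem~\ref{thm:SS} does not extend to all locally
countable Borel upper semilattices.

\begin{thm}\label{thm:turing}
Let $f:\cantor\to\cantor$ be Borel. Suppose that $x\leq_T y$ implies
$f(x)\leq_A f(y)$, and that $f(x\join y)\leq_A f(x)\join f(y)$ for all $x,y$.
Then either $f$ has constant arithmetic degree on a Turing cone, or
$f(x)\equiv_A x$ on a Turing cone. In particular, no Borel function induces a
join-preserving embedding of the Turing degrees into the arithmetic degrees.
\end{thm}

\begin{proof}
If $\ran(f)$ is countable, then $f$ has constant degree above any real that
computes a preimage of each value. So assume that $\ran(f)$ is uncountable. It
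contains a Cantor set, on which $f$ has a Baire measurable right inverse
\cite[18.1]{K}. Passing to a smaller Cantor set, we obtain a continuous
$\theta:\cantor\to\cantor$ such that $k=f\circ\theta$ is continuous and
injective. Also, $f$ is continuous on a dense $G_\delta$ set $C$. Fix a real $p$
which computes a code for $C$, and is such that
\[
\theta(x)\join p\equiv_T x\join p\equiv_T k(x)\join p\ \text{ for all $x$},
\qquad f(g)\leq_T g\join p\ \text{ for all $g\in C$}.
\]

Let $x\geq_T p$. By finite extensions, $x$ computes a $g$ such that both $g$ and
the symmetric difference $g\triangle x$ are in $C$. Hence
$f(x)\leq_A f(g)\join f(g\triangle x)\leq_T x$.

Next, we claim that the analytic ideal $I=\{w:\exists x\ w\leq_A f(x)\}$ is all
of $\cantor$. Suppose not, and take the algebra of Proposition~\ref{prop:ideal}.
For each term $t$, the set
\[ R_t=\{(y,z):k(z)=t(k(y),f(p))\} \]
is closed, and is the graph of a partial function. If $z\leq_T y$, then
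$\theta(z)\leq_T\theta(y)\join p$, so $k(z)\leq_A k(y)\join f(p)$, and $(y,z)$
lies in some $R_t$.

For infinite $y\subseteq\omega$, let $\Phi(y)(i)$ be the parity of the $i$th
element of $y$. Then $\Phi$ is continuous and $\Phi(y)\leq_T y$. By the Baire
category theorem, there are $t$ and $\sigma$ such that $(y,\Phi(y))\in R_t$ for
all infinite $y$ extending $\sigma$. Let $\tau$ list the parities of the elements
of $\sigma$. Extend $\sigma$ by all even numbers greater than $n$, or by all odd
numbers greater than $n$, and let $n$ tend to infinity. We find that $R_t$
contains both $(\sigma0^\omega,\tau0^\omega)$ and
$(\sigma0^\omega,\tau1^\omega)$. This contradiction proves the claim.

The last step follows an argument of Kihara described in
\cite[Section 4.3]{LS}. Choose $b$ with $p\leq_A f(b)$. If $x\geq_T b\join p$,
then $\theta(x)\leq_T x$, so $x\leq_T k(x)\join p\leq_A f(x)$. Thus
$f(x)\equiv_A x$ on this cone. In either case of the theorem,
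$f(x')\equiv_A f(x)$ on a cone, so $f$ does not induce an embedding.
\end{proof}

\subsection{Some questions on embeddings}

Suppose a Borel upper semilattice has a Borel embedding into the arithmetic
degrees whose range misses a cone. By Proposition~\ref{prop:ideal}, it embeds
into the finitely generated subalgebras of a compact algebra.
Theorem~\ref{thm:general} goes from algebras back to degrees only when the
algebra is locally profinite. That hypothesis is used solely to obtain the tame
sets to which Lemma~\ref{lemma:density} applies, but we have not been able to
remove it.

\begin{question}
Does part (1) of Theorem~\ref{thm:main} hold for every compact algebra? In
particular, is there a Borel join-preserving embedding of the truth-table degrees
into the arithmetic degrees?
\end{question}

Our embeddings are onto retracts of ideals, whereas those of Ershov and Palyutin
are onto ideals. We do not know whether ideals can be obtained here, even in the
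setting of Theorem~\ref{thm:SS}.

\begin{question}
Can the embedding in Theorem~\ref{thm:main} be chosen onto an ideal of arithmetic
degrees? Is $\equiv_A$ still universal when restricted to the reals of minimal
arithmetic degree?
\end{question}

\end{document}
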